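\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newenvironment{proof}{\vspace*{1ex}\noindent{\em Proof:}}{\hfill$\Box$\vspace*{2ex}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\pt}{\mathfrak{P}}
\newcommand{\scal}{\mathfrak{r}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\NO}{\mathsf{N}}
\newcommand{\AO}{\mathsf{A}}
\newcommand{\KF}{K_{\mathrm{F}}}
\newcommand{\KS}{K_{\mathrm{FS}}}

\begin{document}

\title{The Optimal Rate of Convergence for Time-Sliced Path Integrals on a Riemannian Manifold}
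\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time slicing approximates a heat kernel by a product of short-time kernels, one for each step $t_i$ of a partition of $t$. On a compact Riemannian manifold, these products are shown to converge for every short-time kernel that is a Gaussian times a smooth amplitude. The error is at most a constant times $\sum_i(t_i/t)^2$ times the natural bound for a single step of length $t$. This estimate is relative to the scalar heat kernel, holds for all partitions and all pairs of points, respects Getzler's filtration, and is matched by a lower bound. For the $N=1$ supersymmetric kernel of Fine and Sawin, it raises the exponent of the mesh from any $\epsilon<1/2$ to the optimal value $1$.
\end{abstract}

\section*{Introduction}

\subsection*{Motivation}

A time-sliced path integral depends on a partition $P=(t_1,\dots,t_N)$ of the time $t$ and on a short-time kernel $K$. Its value is the kernel product
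\[
K^{*P}=K(t_1)*\cdots*K(t_N).
\]
Path integral arguments for index theorems let both the mesh $|P|=\max t_i$ and the time $t$ go to zero, and exchange the two limits. Justifying this requires an error estimate that is uniform in $t$ and that keeps track of the fermionic degree.

Fine and Sawin \cite[Thm.~6.1]{FS12} give such an estimate for $N=1$ supersymmetric quantum mechanics. In a norm adapted to the supertrace, they bound the error by $\OO(t|P|^\epsilon)$ for every $\epsilon<1/2$. Their proof needs a Ricci curvature correction in the kernel, and they remark that without it the limit should be the same but the convergence slower. This paper determines the true rate, with or without the correction, for every generalized Laplacian.

\subsection*{Related results}

Andersson and Driver \cite{AD99} and B\"ar and Pf\"affle \cite{BP08} prove that time slicing converges when applied to a fixed initial condition. Galkin and Remizov \cite{GR24} study rates for such Chernoff products on sufficiently regular vectors. Fine and Sawin \cite{FS17,FS18} extend their construction of the kernel to generalized Laplacians and to the twisted Dirac operator, assuming one-step errors of size $t^{3/2}$.

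The closest results on rates for kernels are those of B\"ar \cite[Prop.~1]{Bar12} and Ludewig (Theorem 2.1.12 of his thesis, stated in \cite{Lud18}). Count distance as $t^{1/2}$. Both turn a one-step error of size $t^{1+\alpha}$ into a total error of order $|P|^\alpha$, and Ludewig's bound is relative to the scalar heat kernel when $|P|/t$ is small. This gives the exponent $1/2$ for the kernel of \cite{FS12}. It gives no rate for kernels without the Ricci correction, for which uniform convergence is known in particular cases \cite{Bar12,Lud18}. Ludewig \cite[Thm.~1.3]{Lud16} obtains the rate $t|P|^k$ by building the exact heat coefficients through order $t^k$ into the kernel. For those special kernels his estimate is stronger off the diagonal, as $t\to0$, than the one below.

In Euclidean space, first-order convergence of densities is well understood for the Euler scheme \cite{BT96,Guy06,GL08}, and Ichinose and Tamura \cite{IT09} survey kernel estimates for Trotter products. Three devices below are borrowed. Trading a weight in the distance for a longer time is used by B\"ar \cite{Bar12}. Halving the time interval so that a suboptimal error appears squared comes from error analysis for finite elements with nonsmooth data \cite[Ch.~3]{Tho06}. The filtration is Getzler's \cite{Get86}, and its connection with holonomy along the Brownian bridge goes back to Bismut \cite{Bis84}.

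\subsection*{Technical Introduction}

Let $E$ be the heat kernel being approximated and $p$ the scalar heat kernel. Put
\[
\ell=d(x,y)+\sqrt t,\qquad S=\sum_i t_i^2,\qquad \eta=S/t^2\le |P|/t .
\]
The main result, Theorem~\ref{th:main}, implies that for $m\ge 2$
\[
|K-E|\le C\,\ell^m p\qquad\Longrightarrow\qquad |K^{*P}-E|\le C'\,\eta\,\ell^m p .
\]
The conclusion holds on any bounded time interval, for every partition, and at all $x,y$, including cut points. The case $m=2$ is no restriction: each short-time kernel determines a generalized Laplacian, not necessarily self-adjoint, for which it holds. Theorem~\ref{th:sharp} gives matching lower bounds and the leading term of the error. Theorem~\ref{th:graded} proves the same implication degree by degree in a filtration of Getzler's type.

For the kernel $\KS$ of \cite{FS12}, the part of the error of fermionic degree $k$ is at most
\[
C\,\eta\,\ell^{\max(3,k+2)}\,p
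\]
(Theorem~\ref{th:fs}). In the norm of \cite{FS12} the error is then $\OO(t^{1/2}\log^{3/2}(1/t)\,|P|)$, and the error in the supertrace is $\OO(|P|)$ uniformly in $t$. If the scalar curvature is not constant, then for small $t$ and all $P$ the operator norm of the error lies between two positive multiples of $t^{-1/2}S$.

The earlier rates come from summing the absolute values of the one-step errors. Here each one-step error is first integrated against the heat kernel that follows it, where its leading term cancels. The cancellation is weak for steps near the end of the interval, so this gives only the square root of the optimal bound. Cutting the interval in half then leaves two terms with full cancellation and a third which is a product of two such square roots. All estimates are written as expectations over the Brownian bridge, which is why the cut locus needs no separate treatment.

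\subsection*{Outline}

Section~\ref{sc:bridge} records heat kernel estimates and bounds the increments of the bridge. Section~\ref{sc:short} analyzes a single step, and Section~\ref{sc:stab} bounds arbitrary products. Section~\ref{sc:limit} proves the main estimate, and Section~\ref{sc:sharp} shows it is optimal. Section~\ref{sc:filt} proves the filtered version, which Section~\ref{sc:index} applies to supersymmetric quantum mechanics.

\section{Heat Kernels and the Brownian Bridge}\label{sc:bridge}

The first subsection fixes notation and quotes known estimates. Lemma~\ref{lm:bridge} supplies all the integrability needed later.

\subsection{Notation and Standard Estimates}

Let $M$ be a compact connected Riemannian manifold of dimension $n$ without boundary, with scalar curvature $\scal$, and let $V$ be a Hermitian vector bundle on $M$. A kernel $G(x,y)$ maps $V_y$ to $V_x$, the product $*$ is composition of integral operators, and $G^\dagger(x,y)=G(y,x)^\dagger$. Times are bounded by an arbitrary $T\geq 1$. Constants may depend on $T$, the geometry and the kernel. Unless stated otherwise, they never depend on points, times or partitions.

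Let $r>0$ be less than the injectivity radius; it will be decreased finitely many times. Set $\xi=\xi(x,y)=\exp_x^{-1}y$ if $d=d(x,y)<r$, and $\xi=0$ otherwise. Given a connection, $\pt(x,y)$ is parallel transport from $y$ to $x$ along a measurably chosen minimal geodesic. On all of $M\times M$ define
\[
H(x,y;t)=(2\pi t)^{-n/2}e^{-d^2/2t},\qquad \ell(x,y;t)=d+\sqrt t,\qquad v(x,y;t)=\ell/t .
\]
Thus $\ell$ is bounded above, $v\ge t^{-1/2}$, and $v$ decreases with $t$.

A generalized Laplacian on $V$ has the form $\Delta=-\operatorname{tr}\nabla^2+W$ for a unique connection $\nabla$, not necessarily metric, and a unique endomorphism $W$ \cite{BGV04}. Write $E(x,y;t)$ for the kernel of $e^{-t\Delta/2}$, and $p$ for $E$ when $\Delta$ is the Laplace-Beltrami operator on functions. The Gaussian bounds \cite{LY86,Hsu02} and the logarithmic derivative bounds \cite{Hsu99,ST98} give, for all $x,y$ and bounded $t$,
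\begin{gather}
cH(t)\le p(t)\le CH(2t),\label{eq:gauss}\\
|\nabla_x\log p|\le Cv,\qquad |\partial_t\log p|\le Cv^2 .\label{eq:log}
\end{gather}
By \cite[Thm.~1.1]{Lud16}, $E=Ha_E$ on $\{d\le r\}$ with $a_E$ smooth up to $t=0$. The Taylor coefficients of $a_E$ in $t$ are the usual heat coefficients \cite[\S2.5]{BGV04}, so
\begin{equation}\label{eq:amp}
a_E=\Big(1+\tfrac1{12}\Ric(\xi,\xi)+\tfrac t{12}\scal-\tfrac t2W\Big)\pt+\OO(\ell^3).
\end{equation}
In particular $p$ and $H$ are comparable on $\{d\le r\}$. Two standard facts about parabolic systems \cite{Eid69} will also be used: the interior derivative estimates, and the uniform boundedness of $E(t)$ on each $C^k$ for $0\le t\le T$.

\begin{lemma}\label{lm:harnack}
If $0\le h\le\sigma/2$, $v=v(x,y;\sigma)$ and $\rho=d(x,z)$, then
\[
p(z,y;\sigma-h)\le p(x,y;\sigma)\exp C\big(hv^2+\rho v+\rho^2/\sigma\big).
\]
\end{lemma}

\begin{proof}
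Integrate Eq.~\eqref{eq:log} in time at $x$, and then along a minimal geodesic from $x$ to $z$. Along this route the function $v$ is at most $2v(x,y;\sigma)+2\rho/\sigma$.
\end{proof}

\subsection{Increments of the Bridge}

Fix $x,y,t$, and write $\ell$ and $v$ for their values at $(x,y;t)$. Let $X_s$ be the Brownian bridge from $x$ to $y$ in time $t$, with expectation $\EE$ and $L^q$ norms $\|\cdot\|_q$. For a partition $P=(t_1,\dots,t_N)$ of $t$ put
\[
s_i=t_1+\dots+t_i,\qquad \sigma_i=t-s_{i-1},\qquad Z_i=X_{s_i}.
\]
The joint density of $Z_1,\dots,Z_{N-1}$ is $\prod_ip(Z_{i-1},Z_i;t_i)/p(x,y;t)$. Write
\[
d_i=d(Z_{i-1},Z_i),\qquad \xi_i=\xi(Z_{i-1},Z_i),\qquad v_i=v(Z_{i-1},y;\sigma_i).
\]
Comparison with an integral gives
\begin{equation}\label{eq:sums}
\sum_i t_i\sigma_i^{-1/2}\le2\sqrt t,\qquad \sum_i(\sqrt{t_i}+t_iv)^2\le4\ell^2 .
\end{equation}

\begin{lemma}\label{lm:bridge}
For each $q\ge1$ and $0\le s<s+h\le t$,
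\begin{gather}
\|d(X_s,X_{s+h})\|_q\le C_q(\sqrt h+hv),\label{eq:incr}\\
\|v(X_s,y;t-s)\|_q\le C_q\big(v+(t-s)^{-1/2}\big),\label{eq:vmom}\\
\EE\exp\Big(q\sum_i(d_i^2+t_iv_i)\Big)\le C_q.\label{eq:expmom}
\end{gather}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:gauss}, $e^{d^2/8h}p(h)\le Cp(4h)$. The semigroup property and Eq.~\eqref{eq:log} therefore give
\[
\EE\, e^{d(X_s,X_{s+h})^2/8h}\le C\,\frac{p(x,y;t+3h)}{p(x,y;t)}\le e^{C(1+hv^2)} .
\]
By Markov's inequality,
\begin{equation}\label{eq:tail}
d(X_s,X_{s+h})\le C(\sqrt h+hv)+\sqrt h\,Y,
\end{equation}
where $Y\ge0$ exceeds $u$ with probability at most $e^{-u^2/8}$. This proves Eqs.~\eqref{eq:incr} and~\eqref{eq:vmom}.

By the Cauchy-Schwarz inequality, the two sums in Eq.~\eqref{eq:expmom} may be treated separately. Eqs.~\eqref{eq:sums} and~\eqref{eq:tail} give
\[
\sum_it_iv_i\le C+\sum_it_i\sigma_i^{-1/2}Y_i',\qquad \sum_id_i^2\le C+2\sum_it_iY_i^2,
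\]
where each $Y_i$ and $Y_i'$ has the same tail bound as $Y$. Jensen's inequality, with weights proportional to the coefficients, bounds every exponential moment of the first sum. It bounds the $q$th exponential moment of the second when $t\le1/(32q)$. For larger $t$, cut $P$ into a bounded number of blocks, each either a single step or of duration at most $1/(32q)$. Given their endpoints, the blocks are independent bridges. A single step has $d_i\le\operatorname{diam}M$, and the bound just proved for the other blocks is uniform in the endpoints.
\end{proof}

The same bounds hold for the reversed bridge. In particular, $\ell(x,X_s;s)$ and $\ell(X_s,y;t-s)$ have $L^q$ norms at most $C_q\ell$.

\section{Short-Time Kernels}\label{sc:short}

Lemma~\ref{lm:expand} is Laplace's method with an explicit remainder. Lemma~\ref{lm:step} contains the cancellation on which the rate depends.

\subsection{The Expansion of One Step}

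\begin{definition}
For an integer $m\ge0$, let $\DD_m$ consist of the measurable families of kernels $D(x,y;t)$ such that $|D|\le C\ell^mp$ everywhere and, for some $r>0$, $D=Hb$ on $\{d<r\}$ with $b$ smooth on $\{d\le r\}\times[0,T]$. A \emph{short-time kernel} is a $K\in\DD_0$ whose amplitude $b$ is the identity at $x=y$, $t=0$.
\end{definition}

Sharp cutoffs are allowed. Kernels in $\DD_m$ may also map one bundle to another. Given $x$ and a section $f$, write $\tilde f(\xi)=\pt(x,\exp_x\xi)f(\exp_x\xi)$, using any fixed connection.

\begin{lemma}\label{lm:expand}
For $D\in\DD_m$ there are differential operators $B_l$ of order at most $2l-m$, zero if $2l<m$, with the following property. Let $L$ be an integer with $2L\ge m$, and let $\mu\ge T^{-1/2}$. Suppose $|f(z)|\le Ae^{d(x,z)^2/8h}$ for all $z$, and
\[
|\partial^\beta\tilde f(\xi)|\le A\mu^{|\beta|}e^{|\xi|^2/8h}\qquad\text{for }|\xi|<r/2,\ |\beta|\le2L-m .
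\]
Then
\[
\Big|D(h)*f(x)-\sum_{l<L}h^lB_lf(x)\Big|\le C_LAh^L\mu^{2L-m}.
\]
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:gauss}, the region $d(x,z)\ge r/2$ contributes $A\,\OO(h^k)$ for every $k$. What remains is
\[
\int_{|\xi|<r/2}(2\pi h)^{-n/2}e^{-|\xi|^2/2h}\,\tilde b(\xi,h)\tilde f(\xi)\,d\xi,
\]
where the smooth function $\tilde b$ includes the Jacobian of $\exp_x$. Its Taylor series contains only monomials $h^j\xi^\alpha$ with $2j+|\alpha|\ge m$. Expand $\tilde f$ in monomials $\xi^\beta$ with $|\beta|<2L-m$. In the term containing $\xi^\beta$, expand $\tilde b$ in monomials with $2j+|\alpha|<2L-|\beta|$. Every remainder is at most $CA\mu^{2L-m}(|\xi|+\sqrt h)^{2L}e^{|\xi|^2/8h}$, and so has an integral of the stated size.

The retained monomials may be integrated over all of $T_xM$, again with negligible error. The integral of $h^j\xi^{\alpha+\beta}$ vanishes unless $2j+|\alpha|+|\beta|$ is an even number $2l$, and then it is a multiple of $h^l$. These terms define $B_l$, and in them $|\beta|\le2l-m$.
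\end{proof}

For a short-time kernel $K$, the proof shows that $B_0=1$ and that $\Delta=-2B_1$ is a generalized Laplacian. Call $\Delta$ the \emph{generator} of $K$.

\subsection{One Step Followed by the Heat Kernel}

For $m\geq1$ put $L=\lceil m/2\rceil$, except that $L=2$ when $m=2$. Define
\begin{equation}\label{eq:omega}
\omega_m(h,v)=h^Lv^{2L-m}+(hv)^m .
\end{equation}
Thus $\omega_1=2hv$, $\omega_2=2h^2v^2$, $\omega_3=h^2v+h^3v^3$ and $\omega_4=h^2+h^4v^4$. For $m\ge2$ one has $2\le L\le m$. Writing the first term as $(hv)^Lv^{L-m}$ then shows that
\begin{equation}\label{eq:omega-bd}
\omega_m(h,v)\le2(hv)^2\lambda^{m-2}\qquad\text{if }hv\le\lambda\text{ and }1/v\le\lambda .
\end{equation}

\begin{lemma}\label{lm:step}
Let $D\in\DD_m$ with $m\ge1$, and suppose $B_1=0$ if $m=2$. Let $E$ be a heat kernel with $|E|\le Cp$. If $h>0$, $s\ge0$, $\sigma=h+s$ and $v=v(x,y;\sigma)$, then
\[
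|D(h)*E(s)|(x,y)\le C\,\omega_m(h,v)\,p(x,y;\sigma).
\]
\end{lemma}

\begin{proof}
Fix a small $\delta\in(0,1/2)$. Suppose first that $hv^2\ge\delta$, which includes the case $s=0$. For the bridge of duration $\sigma$, the left side is at most $Cp(x,y;\sigma)\,\EE\,\ell(x,X_h;h)^m$. By Eq.~\eqref{eq:incr} this expectation is at most $C(\sqrt h+hv)^m\le C(hv)^m$.

Now suppose $hv^2<\delta$, so that $h<\delta\sigma$. Put $\rho=d(x,z)$. If $\delta$ is small enough, Lemma~\ref{lm:harnack} and the triangle inequality give
\begin{equation}\label{eq:growth}
p(z,y;s)\le Ce^{\rho^2/16h}p(x,y;\sigma),\qquad v(z,y;s)\le Cv\,(1+\rho/\sqrt h).
\end{equation}
Lemma~\ref{lm:harnack} also shows that $|E|\le Cp(z,y;s)$ on the backward parabolic cylinder at $(z,s)$ of radius $c/v(z,y;s)$. The interior estimates on this cylinder yield
\[
|\nabla_z^kE(z,y;s)|\le C_k\,v(z,y;s)^k\,p(z,y;s).
\]
Hence $f=E(\cdot,y;s)$ satisfies the hypotheses of Lemma~\ref{lm:expand} with $\mu=v$ and $A=Cp(x,y;\sigma)$. For the $L$ of Eq.~\eqref{eq:omega}, every $B_l$ with $l<L$ vanishes, and the result follows.
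\end{proof}

Apply this with $E=p$ and $D=p\,\xi\in\DD_1$. It bounds the conditional mean of a step of the bridge:
\begin{equation}\label{eq:drift}
\mu_i:=\EE[\xi_i\mid Z_0,\dots,Z_{i-1}]\qquad\text{satisfies}\qquad|\mu_i|\le Ct_iv_i .
\end{equation}

\section{Stability}\label{sc:stab}

Each factor $K/p$ may exceed $1$ in norm by a multiple of $d_i$, and $\sum d_i$ is unbounded under refinement. A supermartingale controls these terms. It is needed only when the connection of the generator is not metric.

\begin{proposition}\label{pr:stab}
Every short-time kernel satisfies $|K^{*P}|\le Cp(t)$ for all partitions $P$ of all $t\le T$.
\end{proposition}

\begin{proof}
Put $k_i=(K/p)(Z_{i-1},Z_i;t_i)$, so that
\begin{equation}\label{eq:rep}
K^{*P}(x,y)=p(x,y;t)\,\EE[k_1\cdots k_N].
\end{equation}
Let $\pt$ come from a metric connection. By Taylor's theorem there is a smooth $\End(V)$-valued one-form $\theta$ with $K/p=(1+\theta(\xi)+\OO(\ell^2))\pt$. For $d\ge r$ this says only that $K/p$ is bounded.

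Fix a unit covector $w_0\in V_x^*$ and let $w_i=w_{i-1}k_i$. Then
\[
|w_i|^2\le|w_{i-1}|^2\big(1+u_i+C(d_i^2+t_i)\big),
\]
where $u_i$ is a real linear function of $\xi_i$, with bounded coefficients determined by $Z_0,\dots,Z_{i-1}$. Decrease $r$ so that $|u_i|\le1/2$. Then $e^{u_i-u_i^2}\le1+u_i$, so by Eq.~\eqref{eq:drift}
\[
\Theta=\exp\sum_i(u_i-u_i^2-Ct_iv_i)
\]
has $\EE\,\Theta\le1$. Since $u_i^2\le Cd_i^2$,
\[
|w_N|\le\Theta^{1/2}\exp C\sum_i(d_i^2+t_i+t_iv_i).
\]
The Cauchy-Schwarz inequality and Eq.~\eqref{eq:expmom} give $\EE|w_N|\le C$.
\end{proof}

From now on $K$ is a short-time kernel, $E$ is the heat kernel of its generator, and $D=K-E$. Write $P_{<i}=(t_1,\dots,t_{i-1})$. The basic telescoping identity is
\begin{equation}\label{eq:tele}
K^{*P}-E(t)=\sum_{i=1}^NI_i,\qquad I_i=K^{*P_{<i}}*D(t_i)*E(t-s_i),
\end{equation}
where an empty product and $E(0)$ both mean the identity.

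\begin{corollary}\label{cr:dom}
The heat kernel satisfies $|E|\le Cp$. Moreover $D\in\DD_2$, and its operator $B_1$ vanishes.
\end{corollary}

\begin{proof}
Both $K(h)*f$ and $E(h)*f$ equal $f-\frac h2\Delta f+\OO(h^2\|f\|_{C^4})$. Eq.~\eqref{eq:tele} and Proposition~\ref{pr:stab} therefore give
\begin{equation}\label{eq:smooth}
\|K^{*P}*f-E(t)*f\|_\infty\le CS\,\|f\|_{C^4}.
\end{equation}
Letting $|P|\to0$ yields $|E(t)*f|\le Cp(t)*|f|$ for all smooth $f$, and so $|E|\le Cp$. Thus $D\in\DD_0$, with $B_0=B_1=0$. The vanishing of $B_0$ says that the amplitude of $D$ is zero at $x=y$, $t=0$. The first-order part of $B_1$ is then the term of that amplitude linear in $\xi$, so this term is zero too.
\end{proof}

\section{The Large Partition Limit}\label{sc:limit}

The proof of the main estimate uses only Lemmas~\ref{lm:bridge} and~\ref{lm:step} and the results of Section~\ref{sc:stab}.

\subsection{The Order of a Kernel}\label{ss:examples}

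Say that $K$ has \emph{order $m$} if $K-E\in\DD_m$. By Corollary~\ref{cr:dom}, every short-time kernel has order $2$. The adjoint $K^\dagger$ is a short-time kernel of the same order, and its heat kernel is $E^\dagger$.

Two examples will recur. For any generalized Laplacian, Feynman's kernel is
\begin{equation}\label{eq:KF}
\KF=1_{d<r}\,H\,e^{t\scal(x)/6-tW(x)/2}\,\pt .
\end{equation}
The Jacobian of $\exp_x$ is $1-\Ric(\xi,\xi)/6+\OO(|\xi|^3)$, so Lemma~\ref{lm:expand} shows that the generator of $\KF$ is $\Delta$.

For the second example, let $M$ be oriented and even-dimensional, and let $\Delta$ be the Laplace-de Rham operator on forms. Write $\psi^j$ and $\partial_j$ for exterior and interior multiplication in an orthonormal frame. For a polynomial in these symbols, regarded as anticommuting, let $\NO$ place all $\psi^j$ on the left and $\AO$ place them on the right. The four-fermion term $Q$ is linear in the curvature, quadratic in the $\psi^j$ and in the $\partial_j$, and satisfies
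\begin{equation}\label{eq:Q}
\NO(Q)+\AO(Q)=\scal/4-W/2 .
\end{equation}
This is the reordering computation in the proof of \cite[Prop.~3.1]{FS12}. In operator notation, the kernel of \cite[Eq.~(3.1)]{FS12} is
\begin{equation}\label{eq:KS}
\KS=H\,e^{\Ric_y(\xi,\xi)/12-t\scal(y)/6}\,F,\qquad F=\NO\big(e^{tQ(x)}\big)\,\pt\,\AO\big(e^{tQ(y)}\big)
\end{equation}
inside the injectivity radius, and zero outside. Here $\xi$ is transported to $y$. By Eqs.~\eqref{eq:amp} and~\eqref{eq:Q}, $\KS$ has generator $\Delta$ and order $3$.

\subsection{The Main Estimate}

Put $\Omega_m(P,v)=\sum_i\omega_m(t_i,v)$. At $v=v(x,y;t)$, Eq.~\eqref{eq:omega-bd} gives $\Omega_m\le2\eta\,\ell^m$ for $m\ge2$.

\begin{theorem}\label{th:main}
Let $K$ be a short-time kernel of order $m\ge2$, and let $E$ be the heat kernel of its generator. For every partition $P$ of every $t\le T$, and all $x,y\in M$,
\begin{equation}\label{eq:main}
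|K^{*P}(x,y)-E(x,y;t)|\le C\,\Omega_m(P,v)\,p(x,y;t)\le2C\,\eta\,\ell^m\,p(x,y;t),
\end{equation}
where $v$ and $\ell$ are evaluated at $(x,y;t)$.
\end{theorem}

\begin{proof}
Abbreviate $p=p(x,y;t)$ and $\Omega=\Omega_m(P,v)$, and note that $\Omega$ is bounded. Apply Proposition~\ref{pr:stab} to the first factor of $I_i$ and Lemma~\ref{lm:step} to the other two. Since $\omega_m$ is a polynomial in $v$ with nonnegative coefficients, Eq.~\eqref{eq:vmom} gives
\begin{equation}\label{eq:term}
|I_i|\le Cp\,\EE\,\omega_m(t_i,v_i)\le Cp\,\big[\omega_m(t_i,v)+\omega_m(t_i,\sigma_i^{-1/2})\big].
\end{equation}
Because $t_i\le\sigma_i$,
\[
\omega_m(t_i,\sigma_i^{-1/2})\le2t_i^L\sigma_i^{m/2-L}\le2t_i^{m/2}.
\]
If $|P|>t/2$, these terms sum to at most $2t^{m/2}\le C(|P|v)^m\le C\Omega$, which proves the theorem in that case.

For any $P$ and any $\sigma>0$, the steps with $\sigma_i\le\sigma$ have total length at most $\sigma$. For the remaining steps, $\sigma_i^{m/2-L}\le C/\sigma$, since $0\le L-m/2\le1$. With $\sigma=(\sum t_i^L)^{1/2}$ this gives
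\begin{equation}\label{eq:half-sum}
\sum_it_i^L\sigma_i^{m/2-L}\le C\sigma+\frac C\sigma\sum_it_i^L\le C\Big(\sum_it_i^L\Big)^{1/2}.
\end{equation}
As $\sum t_i^L\le C\Omega$, every partition satisfies the preliminary bound
\begin{equation}\label{eq:half}
|K^{*P}-E(t)|\le C\,\Omega^{1/2}p .
\end{equation}

Now let $|P|\le t/2$. Write $P$ as a concatenation $P'P''$ of partitions of $t'$ and $t''$, with $t',t''\ge t/4$. Put $R'=K^{*P'}-E(t')$ and $R''=K^{*P''}-E(t'')$. Then
\begin{equation}\label{eq:split}
K^{*P}-E(t)=R'*E(t'')+E(t')*R''+R'*R''.
\end{equation}
The first term is the sum of the $I_i$ over the steps of $P'$. For these steps $\sigma_i\ge t/4$, so $\sigma_i^{-1/2}\le2v$, and Eq.~\eqref{eq:term} bounds the sum by $C\Omega p$. The adjoint of the second term is the corresponding first term for $K^\dagger$ and the reversed partition, so it obeys the same bound. By Eq.~\eqref{eq:half}, the third term is at most
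\[
Cp\;\EE\Big[\Omega_m\big(P',v(x,X_{t'};t')\big)^{1/2}\,\Omega_m\big(P'',v(X_{t'},y;t'')\big)^{1/2}\Big].
\]
By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:vmom}, this too is at most $C\Omega p$.
\end{proof}

For fixed $t$ the error is thus $\OO(\sum t_i^L)$. It is $\OO(S)$ for $m=2,3,4$, and each two further orders gain a power of the mesh. The theorem also controls arbitrarily long times.

\begin{corollary}\label{cr:long}
Suppose the generator is self-adjoint and nonnegative. There is a constant $C$, independent of $t\ge1$, such that
\[
\sup_{x,y}|K^{*P}-E(t)|\le C(e^{CS}-1)\qquad\text{whenever }|P|\le1 .
\]
\end{corollary}

\begin{proof}
Cut $P$ into blocks of durations $\tau_j\in[1,3]$, and let $S_j$ be the part of $S$ from the $j$th block. By Theorem~\ref{th:main} with $T=3$, the product over that block is $E(\tau_j)+R_j$ with $\sup|R_j|\le CS_j$. If there is more than one block, expand the full product. Bound the first factor from $L^2$ to $L^\infty$, the last from $L^1$ to $L^2$, and the others on $L^2$, where $E(\tau_j)$ is a contraction. The terms containing some $R_j$ sum to at most $C(\prod_j(1+CS_j)-1)$.
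\end{proof}

\section{Optimality of the Rate}\label{sc:sharp}

Let $B$ be the operator $B_2$ that Lemma~\ref{lm:expand} assigns to $D=K-E$, so that $D(h)*f=h^2Bf+\OO(h^3)$ for smooth $f$. If $K$ has order $m\le4$, then $B$ has order at most $4-m$. Write $\|\cdot\|_{\mathrm{op}}$ for the operator norm on $L^\infty$.

\begin{theorem}\label{th:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] If $B\ne0$, there are $c,t_0>0$ such that $\|K^{*P}-E(t)\|_{\mathrm{op}}\ge cS$ for every partition of every $t\le t_0$.
\item[(b)] If $K$ has order $m\in\{2,3\}$ and $B$ has order exactly $4-m$, then for all sufficiently small $t$ and all $P$,
\[
c\,t^{m/2}\eta\le\|K^{*P}-E(t)\|_{\mathrm{op}}\le C\,t^{m/2}\eta .
\]
\item[(c)] Fix $t$, and let $\Xi(s)$ be the kernel of $e^{-s\Delta/2}Be^{-(t-s)\Delta/2}$. Then, uniformly on $M\times M$ and with a constant depending on $t$,
\[
K^{*P}-E(t)=\sum_it_i^2\,\Xi(s_i)+\OO(|P|S).
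\]
For $N$ equal steps the right side is $\frac tN\int_0^t\Xi(s)\,ds+\OO(N^{-2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ have order $m\in\{2,3\}$. Let $f$ be smooth, and put $f_i=E(t-s_i)*f$ and $A=\|f\|_{C^{6-m}}$. Lemma~\ref{lm:expand} gives $D(t_i)*f_i=t_i^2Bf_i+\OO(t_i^3A)$, and the heat equation gives $Bf_i=Bf+\OO(tA)$. Next, $K(h)*Bf=Bf+\OO(hA)$, so telescoping and Proposition~\ref{pr:stab} give $K^{*P_{<i}}*Bf=Bf+\OO(tA)$. Inserting these in Eq.~\eqref{eq:tele} yields
\begin{equation}\label{eq:lower}
\big\|(K^{*P}-E(t))*f-S\,Bf\big\|_\infty\le CS\,t\,\|f\|_{C^{6-m}} .
\end{equation}
Part (a) follows by taking $m=2$ and any fixed $f$ with $Bf\ne0$.

For (b), the upper bound is the integral of Eq.~\eqref{eq:main} over $y$. For the lower bound take $f=e^{i\mu u}w$, with a real function $u$ and a section $w$ chosen so that the principal symbol of $B$ at $du$ does not annihilate $w$ at some point. For large $\mu$, the norm $\|Bf\|_\infty$ is at least $c\mu^{4-m}$, while $\|f\|_{C^{6-m}}\le C\mu^{6-m}$. Set $\mu=\gamma t^{-1/2}$ with $\gamma$ small and fixed. Eq.~\eqref{eq:lower} then gives the lower bound $cSt^{m/2-2}=ct^{m/2}\eta$.

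For (c), note that $\Xi$ is smooth on $[0,t]\times M\times M$. The claim is trivial if $|P|>t/2$, so use Eq.~\eqref{eq:split}. By Theorem~\ref{th:main} its third term is $\OO(S^2)$, and $S\le t|P|$. For the steps of $P'$, the sections $f_i=E(\cdot,y;t-s_i)$ are bounded in every $C^k$. Lemma~\ref{lm:expand} and Eq.~\eqref{eq:smooth} give
\[
I_i=t_i^2\,E(s_{i-1})*Bf_i+\OO(t_i^3+t_i^2S)=t_i^2\,\Xi(s_i)+\OO(t_i^2|P|).
\]
This accounts for the first term. The second follows by taking adjoints, since the operator belonging to $K^\dagger$ is the formal adjoint of $B$.
\end{proof}

Part (b) applies to both kernels of \S\ref{ss:examples}.

\begin{corollary}\label{cr:two-sided}
For small $t$ and all $P$, the norm $\|K^{*P}-E(t)\|_{\mathrm{op}}$ lies between two positive multiples of
\begin{enumerate}
\item[(a)] $S/t$, if $K=\KF$ and $M$ is not Ricci-flat;
\item[(b)] $S/\sqrt t$, if $K=\KS$ and $\scal$ is not constant.
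\end{enumerate}
\end{corollary}

\begin{proof}
By Eq.~\eqref{eq:amp}, the amplitude of $\KF-E$ is $\frac1{12}(t\scal-\Ric(\xi,\xi))\pt+\OO(\ell^3)$. The Gaussian fourth moments show that $B$ has principal part $-\frac1{12}\Ric^{ij}\nabla_i\nabla_j$.

For $\KS$ it suffices to look at functions, where $W=\NO(Q)=0$ and $\AO(Q)=\scal/4$. There the amplitude of $\KS$ is $1+\frac1{12}(\Ric_y(\xi,\xi)+t\scal(y))+\OO(\ell^4)$. Since $p$ is symmetric in $x$ and $y$, its amplitude has the same form with the curvature evaluated at the midpoint. The difference is
\[
\tfrac1{24}\big((\nabla_\xi\Ric)(\xi,\xi)+t\nabla_\xi\scal\big)+\OO(\ell^4).
\]
The first-order part of $B$ is therefore differentiation along
$\frac1{24}(2\nabla\scal+2\operatorname{div}\Ric)$, which equals $\frac18\nabla\scal$ by the contracted Bianchi identity.
\end{proof}

\begin{remark}
On the unit two-sphere, $\KS(h)$ acts on functions by the kernel $He^{d^2/12-h/3}(1+h/2)$, and the Jacobian is $(\sin d)/d$. Integration gives $\KS(h)*1=\exp(-\frac7{45}h^2+\OO(h^3))$. Thus $B\neq0$ here too, and
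\[
\KS^{*P}*1=\exp\big(-(\tfrac7{45}+\OO(|P|))S\big)
\]
for every $t$. The condition $S\to0$, which suffices for convergence in Corollary~\ref{cr:long}, is therefore necessary in this example when the mesh is small.
\end{remark}

\section{The Filtered Norm}\label{sc:filt}

On the diagonal, the bound of Theorem~\ref{th:main} contains the factor $t^{-n/2}$, which is too large for the supertrace. This section repeats the argument in a norm that assigns the size $\ell^k$ to terms of degree $k$. The new ingredient is Lemma~\ref{lm:hol}, which bounds the holonomy of a random polygon.

\subsection{Filtered Laplacians}

\begin{definition}
Let $\Delta=\nabla^*\nabla+W$ with $\nabla$ metric. Suppose given parallel subbundles $\Alg_0\subset\dots\subset\Alg_\nu=\End(V)$, closed under adjoints, with $1\in\Alg_0$ and $\Alg_j\Alg_k\subset\Alg_{j+k}$. Let $\pi_k$ be the orthogonal projection onto the complement of $\Alg_{k-1}$ in $\Alg_k$. Call $\Delta$ \emph{filtered} if $W\in\Alg_2$ and every loop, with holonomy $U$ in $V$ and $g$ in $TM$, satisfies
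\begin{equation}\label{eq:hol-ax}
|\pi_kU|\le C|g-1|^{k/2}\qquad\text{for all }k.
\end{equation}
\end{definition}

There are two main examples, both with $M$ oriented, $n$ even and $\nu=n$.

For the Laplace-de Rham operator, let $\Alg_k$ be spanned by products of at most $2k$ of the $\psi^j$ and $\partial_j$. On operators preserving form degree, this is the filtration of \cite{FS12}. The holonomy $U$ is the exterior power of $g$. It is a polynomial in $g-1$ whose term of degree $j$ lies in $\Alg_j$, which gives Eq.~\eqref{eq:hol-ax}.

For the square of the Dirac operator on a Hermitian Clifford module with a metric Clifford connection, let $\Alg_k$ consist of the endomorphisms of Clifford degree at most $k$. The Lichnerowicz formula gives $W\in\Alg_2$. If $g$ is near $1$, then $U=e^au$, where $a\in\Alg_2$ has size $\OO(|g-1|)$ and the unitary $u$ commutes with the Clifford action, so lies in $\Alg_0$. This gives Eq.~\eqref{eq:hol-ax}, which is trivial for $g$ away from $1$.

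For a kernel $G$ write $\pi_kG=\pi_k(G\pt^{-1})\pt$. For $\lambda$ in a bounded interval $(0,\lambda_0]$ define
\[
|G|_\lambda=\sum_k\lambda^{-k}|\pi_kG| .
\]
On $\End(V)$ this norm is submultiplicative up to a constant and invariant under parallel transport. If $\lambda\le\lambda'$, then
\begin{equation}\label{eq:scale}
|G|_{\lambda'}\le|G|_\lambda\le(\lambda'/\lambda)^\nu|G|_{\lambda'} .
\end{equation}
A loop of length at most $2\lambda$ has $|g-1|\le C\lambda^2$, and so $|U|_\lambda\le C$. Applied to a geodesic triangle, this gives
\begin{equation}\label{eq:prod}
|G_1(x,z)G_2(z,y)|_\lambda\le C\,|G_1(x,z)|_\lambda\,|G_2(z,y)|_\lambda
\quad\text{if }\lambda\ge d(x,z)+d(z,y).
\end{equation}

\subsection{Filtered Stability}

\begin{lemma}\label{lm:hol}
Let $g$ be the holonomy in $TM$ of the geodesic polygon $Z_0,\dots,Z_N,Z_0$. Then $\|g-1\|_q\le C_q\ell^2$.
\end{lemma}

\begin{proof}
The claim is trivial unless $d(x,y)<r/2$. Let $\phi(z)\colon T_xM\to T_zM$ be radial parallel transport times a smooth cutoff, equal to $1$ for $d(x,z)\le r/2$ and to $0$ for $d(x,z)\ge r$. Since $\nabla\phi(x)=0$, one has $|\nabla\phi(z)|\le Cd(x,z)$. Let $g_i$ be transport from $Z_i$ back to $x$ along the polygon. Then $g_0\phi(Z_0)=1$ and $g_N\phi(Z_N)=g$, so Taylor's theorem on each edge gives
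\[
g-1=\sum_ig_{i-1}\nabla_{\xi_i-\mu_i}\phi(Z_{i-1})+\sum_ig_{i-1}\nabla_{\mu_i}\phi(Z_{i-1})+\OO\Big(\sum_id_i^2\Big).
\]
The first sum is a martingale. For $q\ge2$, the inequalities of Burkholder, Minkowski and H\"older bound its $L^q$ norm by
\[
C\Big(\sum_i\|d(x,Z_{i-1})\|_{2q}^2\,\|d_i\|_{2q}^2\Big)^{1/2}\le C\ell^2,
\]
using Eqs.~\eqref{eq:sums} and~\eqref{eq:incr}. By Eqs.~\eqref{eq:drift} and~\eqref{eq:vmom}, the second sum has norm at most $C\ell\sum t_i(v+\sigma_i^{-1/2})\le C\ell^2$. The last term has norm at most $C\ell^2$, again by Eqs.~\eqref{eq:sums} and~\eqref{eq:incr}.
\end{proof}

\begin{proposition}\label{pr:gstab}
Let $\Delta$ be filtered. If a short-time kernel with generator $\Delta$ satisfies $|K|_\ell\le Cp$, then $|K^{*P}|_\ell\le C'p$ for all partitions. In particular $|E|_\ell\le C'p$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cr:dom} and Eq.~\eqref{eq:amp}, $K/p=(1+\OO(\ell^2))\pt$. Put $\epsilon_i=d_i+\sqrt{t_i}$. In Eq.~\eqref{eq:rep}, move all the parallel transports to the right to obtain
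\[
k_1\cdots k_N=(1+A_1)\cdots(1+A_N)\,U\,\pt(x,y).
\]
Here $U$ is the holonomy of the polygon in $V$, and $A_i\in\End(V_x)$ satisfies $|\pi_kA_i|\le C\epsilon_i^{\max(k,2)}$.

Let $\vartheta^2=\sum\epsilon_i^2$ and choose the random scale $\lambda=\min(\vartheta,1)$. Then $\epsilon_i\le C\lambda$, so $|A_i|_\lambda\le C\epsilon_i^2/\lambda^2$. Multiplying by one factor at a time gives $|\prod(1+A_i)|_\lambda\le Ce^{C\vartheta^2}$. By Eqs.~\eqref{eq:scale} and~\eqref{eq:hol-ax},
\[
|k_1\cdots k_N|_\ell\le Ce^{C\vartheta^2}\,(1+\vartheta/\ell)^\nu\,(1+|g-1|/\ell^2)^{\nu/2}.
\]
Each of the three factors has bounded moments of all orders, by Eq.~\eqref{eq:expmom}, Eqs.~\eqref{eq:sums} and~\eqref{eq:incr}, and Lemma~\ref{lm:hol} respectively. H\"older's inequality proves the first claim.

Since $W\in\Alg_2$, the kernel $\KF$ satisfies the hypothesis. Its products converge pointwise to $E$ by Theorem~\ref{th:main}, which proves the second claim.
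\end{proof}

\subsection{The Filtered Estimate}

In this subsection $\Delta$ is filtered, $K$ has generator $\Delta$, and for some integer $\kappa\ge0$
\begin{equation}\label{eq:kappa}
|\pi_k(K-E)|\le C\ell^{k+\kappa}p\qquad\text{for all }k.
\end{equation}
By Proposition~\ref{pr:gstab}, this implies $|K|_\ell\le Cp$, and for $\kappa=0$ the two conditions are equivalent.

\begin{lemma}\label{lm:gstep}
With $\sigma=h+s$, $v=v(x,y;\sigma)$ and $\ell(x,y;\sigma)\le\lambda\le\lambda_0$,
\[
|D(h)*E(s)|_\lambda(x,y)\le C\lambda^{\kappa-2}h^2v^2\,p(x,y;\sigma).
\]
\end{lemma}

\begin{proof}
Write $p=p(x,y;\sigma)$ and $m_k=\max(2,k+\kappa)$. Then $\pi_kD\in\DD_{m_k}$. Its operator $B_1$ vanishes, since for a kernel in $\DD_2$ that operator is an endomorphism, and taking it commutes with $\pi_k$. By Eq.~\eqref{eq:omega-bd},
\begin{equation}\label{eq:piece}
\lambda^{-k}\omega_{m_k}(h,v)\le C\lambda^{\kappa-2}h^2v^2 .
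\end{equation}
It suffices to bound the left side of the lemma by $Cp$ times the sum over $k$ of the terms in Eq.~\eqref{eq:piece}. Take $\delta$ from Lemma~\ref{lm:step}.

Suppose $hv^2\ge\delta$. For the bridge of duration $\sigma$, apply Eq.~\eqref{eq:prod} at the scale $\lambda'=\lambda+\ell(x,X_h;h)+\ell(X_h,y;s)$. Eq.~\eqref{eq:scale} and Proposition~\ref{pr:gstab} give the bound
\[
Cp\;\EE\Big[(\lambda'/\lambda)^\nu\sum_k\lambda^{-k}\ell(x,X_h;h)^{m_k}\Big]\le Cp\sum_k\lambda^{-k}(hv)^{m_k},
\]
because $\lambda'/\lambda$ has bounded moments.

If $d(x,y)\ge r/2$, then $\lambda$ is bounded below, and Lemma~\ref{lm:step} with $m=2$ gives the result.

There remains the case $hv^2<\delta$ and $d(x,y)<r/2$. By Eq.~\eqref{eq:growth}, the points $z$ with $d(x,z)\ge r/2$ contribute $\OO(h^k)p$ to the integral for every $k$. This is negligible since $\lambda\ge\sqrt h$. For $z=\exp_x\xi$ with $|\xi|<r/2$, put
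\[
G=\pt(x,z)\,a_E(z,y;s)\,\pt(x,y)^{-1}\in\End(V_x).
\]
This is smooth in $(x,y,\xi,s)$ up to $s=0$. Proposition~\ref{pr:gstab} and Eq.~\eqref{eq:prod} give $|\pi_jG|\le C(|\xi|+d(x,y)+\sqrt s)^j$. By Taylor's theorem, each derivative in $\xi$ lowers this order of vanishing by at most one. Put $\rho=|\xi|+\ell(x,y;\sigma)$, so that $\rho v\ge1$. Then
\[
|\partial_\xi^\beta\pi_jG|\le C\rho^{\max(j-|\beta|,0)}\le C\rho^jv^{|\beta|}\le C\lambda^jv^{|\beta|}(1+|\xi|/\sqrt h)^j .
\]
Also $|\partial_\xi^\beta H(z,y;s)|\le Cv(z,y;s)^{|\beta|}p(z,y;s)$. Let $f_j$ be the section with $\tilde f_j=H(z,y;s)\,\pi_jG$ on the ball $|\xi|<r/2$, and zero outside it. By Eq.~\eqref{eq:growth}, $f_j$ satisfies the hypotheses of Lemma~\ref{lm:expand} with $\mu=v$ and $A=C\lambda^jp$.

The integral over the ball, multiplied by $\pt(x,y)^{-1}$, is $\sum_{j,k}(\pi_kD)(h)*f_j(x)$. The $(j,k)$ term lies in $\Alg_{j+k}$, and by Lemma~\ref{lm:expand} it has size at most $C\lambda^j\omega_{m_k}(h,v)p$. Its filtered norm is therefore at most $C\lambda^{-k}\omega_{m_k}(h,v)p$.
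\end{proof}

\begin{theorem}\label{th:graded}
Under Eq.~\eqref{eq:kappa}, every partition $P$ of every $t\le T$ satisfies
\[
|\pi_k(K^{*P}-E(t))|\le C\,\eta\,\ell^{k+\kappa}\,p\qquad\text{on }M\times M,\text{ for all }k.
\]
\end{theorem}

\begin{proof}
In the integral defining $I_i$, apply Eq.~\eqref{eq:prod} at the scale
\[
\lambda=\ell+\ell(x,Z_{i-1};s_{i-1})+\ell(Z_{i-1},y;\sigma_i).
\]
The ratio $\lambda/\ell$ is at least $1$ and has bounded moments. Proposition~\ref{pr:gstab}, Lemma~\ref{lm:gstep} and Eq.~\eqref{eq:vmom} give
\begin{equation}\label{eq:gterm}
|I_i|_\ell\le Cp\;\EE\big[(\lambda/\ell)^\nu\lambda^{\kappa-2}t_i^2v_i^2\big]\le Cp\,\ell^{\kappa-2}\,t_i^2\,(v^2+\sigma_i^{-1}).
\end{equation}
Now $v^2S=\ell^2\eta$, and Eq.~\eqref{eq:half-sum} with $m=2$ gives $\sum t_i^2/\sigma_i\le CS^{1/2}\le C\ell^2\eta^{1/2}$. Hence
\begin{equation}\label{eq:ghalf}
|K^{*P}-E(t)|_\ell\le C\eta^{1/2}\ell^\kappa p .
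\end{equation}
If $|P|>t/2$, then $\eta>1/4$ and the theorem follows.

Otherwise use Eq.~\eqref{eq:split}. In its first term $\sigma_i^{-1}\le4v^2$, so Eq.~\eqref{eq:gterm} gives the bound $C\eta\,\ell^\kappa p$. The hypotheses are preserved by adjoints, so the second term has the same bound. For the third, apply Eq.~\eqref{eq:prod} at the scale $\lambda=\ell+\ell(x,X_{t'};t')+\ell(X_{t'},y;t'')$, and apply Eq.~\eqref{eq:ghalf} to both factors. The values of $\eta$ for $P'$ and $P''$ are at most $16\eta$. The result is
\[
|R'*R''|_\ell\le C\eta\,p\;\EE\big[(\lambda/\ell)^\nu\lambda^{2\kappa}\big]\le C\eta\,\ell^{2\kappa}p\le C\eta\,\ell^\kappa p .
\]
\end{proof}

\section{Supersymmetric Quantum Mechanics}\label{sc:index}

It remains to find $\kappa$ for the kernel of Fine and Sawin. A symmetry exchanging $x$ and $y$ gives one order more than a comparison of leading symbols.

\subsection{The $N=1$ Kernel}

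\begin{proposition}\label{pr:fs}
The kernel $\KS$ satisfies Eq.~\eqref{eq:kappa} with $\kappa=2$.
\end{proposition}

\begin{proof}
Only the region $d<r$ matters. Let $a_j$ and $F_j$ be the coefficients of $t^j$ in $a_E$ and in the factor $F$ of Eq.~\eqref{eq:KS}, and identify fibers by $\pt$. Then $F_j\in\Alg_{2j}$, so $\pi_kF=\OO(\ell^k)$. The scalar exponential in Eq.~\eqref{eq:KS} is $1+\OO(\ell^2)$. It therefore suffices to show that $\pi_k(a_E-F)=\OO(\ell^{k+2})$.

Work in the radially parallel frame centered at $y$, and let $J$ be the Jacobian of $\exp_y$. The transport equations \cite[\S2.5]{BGV04} say that $a_j=J^{-1/2}\Phi_j$, where $\Phi_0=1$ and
\[
\Phi_j(\zeta)=-\frac12\int_0^1u^{j-1}\big(J^{1/2}\Delta J^{-1/2}\Phi_{j-1}\big)(u\zeta)\,du,\qquad \zeta\in T_yM .
\]
The connection form takes values in $\Alg_1$ and vanishes at the origin. So $\Delta$ raises degree by at most two, and at the origin only $W$ can raise it by two. By induction $a_j\in\Alg_{2j}$, and $a_j(y,y)\equiv(-W/2)^j/j!$ modulo $\Alg_{2j-1}$. Reordering lowers degree, so Eq.~\eqref{eq:Q} gives the same congruence for $F_j(y,y)$. Thus $G_j=a_j-F_j$ lies in $\Alg_{2j}$, and on the diagonal it lies in $\Alg_{2j-1}$.

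Let $\Gamma=\prod_j(\psi^j-\partial_j)$, which is the Hodge star up to signs, and put $\tau(A)=\Gamma A^\dagger\Gamma^{-1}$. On real operators, $\tau$ reverses products and fixes each $\psi^j$ and $\partial_j$. It therefore exchanges $\NO(Q^j)$ and $\AO(Q^j)$, so $\tau(F(x,y))=F(y,x)$. Since $\Delta$ is self-adjoint and commutes with $\Gamma$, also $\tau(E(x,y))=E(y,x)$. Hence $\tau(G_j(x,y))=G_j(y,x)$.

Reversing a product of $2k$ anticommuting factors gives the sign $(-1)^k$. So $\tau$ acts by $(-1)^k$ on the even elements of $\Alg_k/\Alg_{k-1}$, and each $G_j$ is even. For $k=2j-1$ this shows that $\pi_{2j-1}G_j$ vanishes on the diagonal, and so is $\OO(d)$. For $k=2j$ it shows that $\pi_{2j}G_j$ is symmetric in $x$ and $y$. As it vanishes on the diagonal, it is $\OO(d^2)$. In the Taylor expansion of $\pi_k(a_E-F)$ in $t$, the terms with $2j<k$ are zero, those with $2j=k$ or $k+1$ are now $\OO(\ell^{k+2})$, and the remainder is $\OO(t^{(k+2)/2})$.
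\end{proof}

The norm $\|G\|_t$ of \cite{FS12} is the supremum of $|G|/(H+D_0t)$. Here $H$ is cut off at the injectivity radius, $D_0$ is a constant, and in $|G|$ a normally ordered monomial of degree $k\ge2$ carries the weight $t^{(k-2)(-1/2+\epsilon/n)}$, while lower degrees carry weight $1$.

\begin{theorem}\label{th:fs}
For every partition $P$ of every $t\le T$, and every $k$,
\begin{equation}\label{eq:fs}
|\pi_k(\KS^{*P}-E(t))|\le C\,\eta\,\ell^{\max(3,k+2)}\,p\qquad\text{on }M\times M .
\end{equation}
Consequently, for $t\le1/2$, and even with $\epsilon=0$ in the norm,
\begin{equation}\label{eq:fs-norm}
\|\KS^{*P}-E(t)\|_t\le C\,\eta\,\big(t\log(1/t)\big)^{3/2}\le C\,t^{1/2}\log^{3/2}(1/t)\,|P| .
\end{equation}
\end{theorem}

\begin{proof}
Eq.~\eqref{eq:fs} combines Theorem~\ref{th:main} for $m=3$ with Theorem~\ref{th:graded} for $\kappa=2$.

The coefficient of a normally ordered monomial of degree $k$ is bounded in terms of the $\pi_j$ with $j\ge k$. The weighted size of the error is therefore at most
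\[
C\eta\,\big(\ell^3+t^2(\ell/\sqrt t)^{n+2}\big)\,p .
\]
It is enough to consider small $t$. Fix a large constant $A$. Where $d^2\le At\log(1/t)$, one has $p\le CH$ and $\ell^2\le Ct\log(1/t)$. Elsewhere Eq.~\eqref{eq:gauss} gives $p\le Ct^{A/4-n/2}$, so the error is at most $C\eta\,t^{3}$ once $A$ is large enough. In both regions Eq.~\eqref{eq:fs-norm} follows.
\end{proof}

Since $|P|\le t$, the right side of Eq.~\eqref{eq:fs-norm} is $\OO(t|P|^\epsilon)$ for every $\epsilon<1/2$. This recovers the estimate of \cite[Thm.~6.1]{FS12}. By Corollary~\ref{cr:two-sided}, the exponent $1$ of the mesh cannot be increased.

\subsection{Supertraces}

In both examples of Section~\ref{sc:filt} the supertrace vanishes on $\Alg_{n-1}$. On the diagonal $\ell=\sqrt t$ and $p\le Ct^{-n/2}$, so Theorem~\ref{th:graded} with $k=n$ gives
\begin{equation}\label{eq:str}
|\str K^{*P}(x,x)-\str E(x,x;t)|\le C\,t^{\kappa/2}\eta .
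\end{equation}

\begin{corollary}
For every partition $P$ of every $t\le T$, uniformly in $x$:
\begin{enumerate}
\item[(a)] On forms, $\str\KS^{*P}(x,x)=\str E(x,x;t)+\OO(|P|)$, and
\[
\str\KS^{*P}(x,x)=(2\pi)^{-n/2}\mathrm{Pfaff}(R)(x)+\OO(t).
\]
\item[(b)] For a twisted Dirac operator with index density $\iota(x)$,
\[
\str\KF^{*P}(x,x)=\iota(x)+\OO(t+\eta).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use Eq.~\eqref{eq:str} with $\kappa=2$ and $t\eta\le|P|$. This gives the first claim. Applying it also to the partition $(t)$ shows that $\str\KS^{*P}$ and $\str\KS(t)$ differ by $\OO(t)$. On the diagonal, $\str\KS(t)$ is $e^{-t\scal/6}$ times the Pfaffian density, by the Berezin integral computed in \cite[\S7]{FS12}.

For (b), use Eq.~\eqref{eq:str} with $\kappa=0$, together with the local index theorem $\str E(x,x;t)=\iota(x)+\OO(t)$ \cite[Ch.~4]{BGV04}.
\end{proof}

The term $\eta$ in (b) cannot be multiplied by a positive power of $t$. Indeed, for untwisted spinors and $P=(t)$ the supertrace of $\KF$ is identically zero, while $\iota$ need not be.

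\section{Some conclusions}

The dependence of the time-slicing error on the partition is governed by $\sum t_i^2$. Unless the operator $B$ vanishes, no smaller quantity bounds it. The Ricci correction leaves this dependence unchanged. What it improves is the behavior in $t$: by Corollary~\ref{cr:two-sided}, the error in operator norm drops from $S/t$ to $S/\sqrt t$. In this precise sense the uncorrected kernel converges more slowly, as anticipated in \cite[Remark~6.2]{FS12}.

The two supersymmetric models differ in how the limits may be taken. For $N=1$, the supertrace tends to the Pfaffian at the rate $t$ however the interval is sliced. For the Dirac operator and Feynman's kernel, the index density is obtained along any route on which $t$ and $|P|/t$ both tend to zero.

The results assume smooth data on a compact manifold without boundary, and concern imaginary time. Compactness enters through the global estimates of Section~\ref{sc:bridge} and the boundedness of $\ell$. Noncompact manifolds, and the convergence of derivatives of the kernels, are not treated here.

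\end{document}
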